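# A short proof of the Bakshi–Bhat theorem on unitary orthonormal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi and Bhat proved that a finite-dimensional inclusion with a unitary orthonormal Pimsner–Popa basis satisfies a spectral condition and a trace condition. They also proved that these conditions suffice when either algebra is abelian or simple. We derive both necessary conditions from one computation of the trace of right multiplication. We derive all their existence theorems from one formula, a Fourier matrix with rephased rows and columns. The formula also covers further inclusions. The proofs use only linear algebra.

## 1. Statements

Let
$$\mathcal B=\bigoplus_j M_{m_j}\ \subseteq\ \mathcal A=\bigoplus_i M_{n_i}$$
be a unital inclusion of finite-dimensional $C^*$-algebras with inclusion matrix $A=(a_{ij})$. We choose coordinates so that $b=(b_j)\in\mathcal B$ appears in $M_{n_i}$ as a block diagonal matrix with $a_{ij}$ copies of $b_j$. The dimension vectors satisfy $n=Am$.

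Let $E:\mathcal A\to\mathcal B$ be any conditional expectation. Thus $E$ fixes $\mathcal B$, and $E(bXb')=bE(X)b'$ for $b,b'\in\mathcal B$. A *unitary orthonormal basis* is a family of unitaries $u_0,\dots,u_{d-1}\in\mathcal A$ such that
$$E(u_s^*u_t)=\delta_{st}1,\qquad X=\sum_t u_tE(u_t^*X)\quad(X\in\mathcal A).$$

Define the *regular traces*
$$T_{\mathcal A}(X)=\sum_i n_i\operatorname{Tr}X_i,\qquad T_{\mathcal B}(b)=\sum_j m_j\operatorname{Tr}b_j .$$
For a positive integer $d$, the *spectral condition* and the *trace condition* of [1] are
$$A^{\mathsf T}n=dm,\tag{S}$$
$$T_{\mathcal A}\circ E=T_{\mathcal A}.\tag{T}$$
A faithful tracial state $X\mapsto\sum_i p_i\operatorname{Tr}X_i$ is called *Markov* if $AA^{\mathsf T}p=\|A\|^2p$.

**Theorem 1 (necessity).** *If there is a unitary orthonormal basis with $d$ elements, then (S) and (T) hold. Moreover, $m$ and $n$ are Perron–Frobenius eigenvectors of $A^{\mathsf T}A$ and $AA^{\mathsf T}$, with eigenvalue $d=\|A\|^2$. The state $T_{\mathcal A}/\dim\mathcal A$ is Markov, and $E$ is the unique conditional expectation preserving it.*

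For the converse, put
$$g=\gcd_j m_j,\qquad c_j(h)=\sum_{i:\,n_i=h}a_{ij}.$$
So $c_j(h)$ counts the copies of $M_{m_j}$ in the summands of $\mathcal A$ of size $h$.

**Theorem 2 (existence).** *Suppose that (S) and (T) hold, and that*
$$m_j\ \text{ divides }\ g\,c_j(h)\quad\text{for all } j \text{ and } h.\tag{D}$$
*Then there is a unitary orthonormal basis.*

**Corollary 3.** *Suppose that all $m_j$ are equal or that all $n_i$ are equal. This includes every case in which $\mathcal A$ or $\mathcal B$ is abelian or simple. Then a unitary orthonormal basis exists if and only if (T) holds and (S) holds for some $d$.*

### Previous results

Crann, Kribs and Pereira [4] settled the case $\mathcal B=\mathbb C$ for traces. Bakshi and Guin [2] proved existence when $\mathcal B$ is simple.

Theorem 1 is Theorem A of Bakshi and Bhat [1]. The abelian and simple cases of Corollary 3 are their Theorems B and C. Later work of Bakshi and Silambarasan [3] builds on [1] and characterizes the inclusions with a basis of normalizing unitaries.

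The simplest proofs of Theorems A–C known to me are those of [1].

- For Theorem A, they concatenate the given basis with the basis of [4] for $\mathbb C\subseteq\mathcal B$. They then identify the resulting state by a spectral decomposition and a row-norm argument. A separate dimension count gives (S).
- For Theorem B, they compute $E$ through an intermediate algebra and use a calculus of quasi-circulant matrices.
- For Theorem C with $\mathcal A$ simple, they factor the inclusion into three pieces. They then use [4] and a theorem that transfers unitary bases along the Jones basic construction.

### What is new

1. Both parts of Theorem A follow from one trace computation (Section 3). It uses no existence theorem and no reduction to the scalar case.
2. Theorems B and C follow from the single formula (3), which is checked by two geometric sums. Circulant matrices, the basic construction and the theorem of [4] are not needed.
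3. Theorem 2 and Corollary 3 cover inclusions in which neither algebra is abelian or simple.

One idea is borrowed from [4] and [1]: intervals of exponents are laid end to end to form a complete sum of roots of unity. For abelian $\mathcal B$, formula (3) gives the basis of [1, Section 5] multiplied by a fixed unitary, which makes orthogonality immediate. The new ingredient is the grouping into bundles together with the phase $kl/m_j$. This is what handles noncommutative $\mathcal B$.

## 2. The two conditions as one identity

Conditions (S) and (T) together are equivalent to
$$T_{\mathcal A}(X)=d\,T_{\mathcal B}(E(X))\qquad(X\in\mathcal A).\tag{1}$$
Indeed, $T_{\mathcal A}(b)=\sum_j(A^{\mathsf T}n)_j\operatorname{Tr}b_j$ for $b\in\mathcal B$, so (S) is exactly (1) restricted to $\mathcal B$. Given (S), the right side of (1) equals $T_{\mathcal A}(E(X))$, and (1) becomes (T).

Identity (1) also determines $E$. Each diagonal copy of $b_j$ in $M_{n_i}$ occupies $m_j$ consecutive columns. Call this set of columns a *strip* of *type* $j$ and *height* $n_i$. For a strip $\sigma$, write $h_\sigma$ for its height and $X[\sigma]$ for the corresponding $m_j\times m_j$ diagonal block of $X\in\mathcal A$.

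Apply (1) to $Xb$, with $b$ in the summand $M_{m_j}$ of $\mathcal B$. This gives
$$\sum_{\sigma\text{ of type }j}h_\sigma\operatorname{Tr}(X[\sigma]\,b)=d\,m_j\operatorname{Tr}(E(X)_j\,b).$$
Since $b$ is arbitrary,
$$E(X)_j=\frac1{d\,m_j}\sum_{\sigma\text{ of type }j}h_\sigma\,X[\sigma].\tag{2}$$

## 3. Proof of Theorem 1

Fix $X\in\mathcal A$. We compute the trace of the linear map $R:\mathcal A\to\mathcal A$, $R(Y)=YX$, in two ways.

First, $R$ multiplies each of the $n_i$ rows of $Y_i$ by $X_i$, so its trace is $T_{\mathcal A}(X)$. For the same reason, right multiplication by $b$ on $\mathcal B$ has trace $T_{\mathcal B}(b)$.

Second, the basis gives a linear isomorphism $\mathcal B^d\to\mathcal A$, $(b^{(t)})_t\mapsto\sum_tu_tb^{(t)}$, with inverse $Y\mapsto(E(u_t^*Y))_t$. In these coordinates the $t$-th diagonal block of $R$ is
$$b\longmapsto E(u_t^*\,u_tb\,X)=E(bX)=b\,E(X).$$
Each of these $d$ blocks has trace $T_{\mathcal B}(E(X))$. This proves (1), and hence (S) and (T).

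The remaining assertions follow directly. From (S) and $n=Am$ we get
$$A^{\mathsf T}Am=dm,\qquad AA^{\mathsf T}n=dn.$$
Conjugating by $\operatorname{diag}(m)$ turns $A^{\mathsf T}A$ into a nonnegative matrix with all row sums equal to $d$. Its spectral radius $\|A\|^2$ is therefore $d$. So the positive vectors $m$ and $n$ are Perron–Frobenius eigenvectors, and $T_{\mathcal A}/\dim\mathcal A$ is Markov. Any conditional expectation preserving this trace satisfies (1), so it is given by (2). ∎

## 4. Proof of Theorem 2

It suffices to find $d$ unitaries with $E(u_s^*u_t)=\delta_{st}1$. For then the map $\mathcal B^d\to\mathcal A$, $(b^{(t)})_t\mapsto\sum_tu_tb^{(t)}$, has the left inverse $Y\mapsto(E(u_t^*Y))_t$. Taking $X=1$ in (1) gives $\dim\mathcal A=d\dim\mathcal B$. The left inverse is therefore an inverse, which is the required expansion.

The construction below uses only (S), (D) and formula (2).

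**Reduction to $g=1$.** View all matrices as arrays of $g\times g$ blocks. Then $\mathcal A=\mathcal A_0\otimes M_g$ and $\mathcal B=\mathcal B_0\otimes M_g$. The inclusion $\mathcal B_0\subseteq\mathcal A_0$ has the same inclusion matrix and has dimension vectors $m/g$ and $n/g$. It satisfies (S), with the same $d$, and (D).

The ratios $h_\sigma/m_j$ are unchanged, so $E=E_0\otimes\mathrm{id}$, where $E_0$ is given by (2) for the smaller inclusion. Orthonormal unitaries $u_t$ for $E_0$ give orthonormal unitaries $u_t\otimes1$ for $E$. We may therefore assume $g=1$.

**Labelling the columns.** Do the following for each type $j$.

- There are $c_j(h)$ strips of type $j$ and height $h$, and $m_j$ divides $c_j(h)$. So we can split the strips of type $j$ into *bundles*, each made of $m_j$ strips of one common height. Call this the height of the bundle.
- Number the strips in each bundle $k=0,\dots,m_j-1$. Number the columns in each strip $l=0,\dots,m_j-1$, from left to right.
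- By (S), the heights of the strips of type $j$ add up to $dm_j$. The heights of the bundles therefore add up to $d$. Partition $\{0,\dots,d-1\}$ into intervals $\{\beta,\dots,\beta+h-1\}$, one for each bundle, where $h$ is the height of that bundle.

Every column of every $M_{n_i}$ now carries labels $j,\beta,k,l$.

**The formula.** Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. For $0\le t<d$, let $u_t\in\mathcal A$ have the following entries in the summand $M_{n_i}$:
$$\boxed{\;u_t(x,y)=\frac1{\sqrt{n_i}}\;e\!\left(\frac{xy}{n_i}+\frac{kl}{m_j}+\frac{t(\beta+x)}{d}\right)\;}\tag{3}$$
Here $0\le x,y<n_i$, and $j,\beta,k,l$ are the labels of column $y$.

**Unitarity.** Start with the unitary Fourier matrix $\big(n_i^{-1/2}e(xy/n_i)\big)_{x,y}$. Multiply row $x$ by $e(tx/d)$ and column $y$ by $e(kl/m_j+t\beta/d)$. The result is (3), which is therefore unitary.

**Orthonormality.** Let $\sigma$ be a strip of type $j$ and height $h$, with labels $\beta$ and $k$. The indices $y$ of its columns $l$ and $l'$ differ by $l'-l$. By (3), the $(l,l')$ entry of $h\,(u_s^*u_t)[\sigma]$ is
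$$e\!\left(\frac{k(l'-l)}{m_j}\right)\ \sum_{x=0}^{h-1}e\!\left(\frac{x(l'-l)}{h}+\frac{(t-s)(\beta+x)}{d}\right).$$

Sum this over the strips in one bundle. Only $k$ varies, and $\sum_ke\big(k(l'-l)/m_j\big)=m_j\delta_{ll'}$. The result is
$$m_j\,\delta_{ll'}\sum_{x=0}^{h-1}e\!\left(\frac{(t-s)(\beta+x)}{d}\right).$$

Now sum over the bundles of type $j$. The number $\beta+x$ runs exactly once through $0,\dots,d-1$, so the total is $d\,m_j\,\delta_{ll'}\delta_{st}$. By (2), $E(u_s^*u_t)=\delta_{st}1$. ∎

## 5. Proof of Corollary 3

Necessity is Theorem 1. For sufficiency we check (D).

If all $m_j$ are equal, then $m_j=g$ and (D) holds.

If all $n_i$ equal $h$, put $c_j=c_j(h)$. No other height occurs. Condition (S) reads $hc_j=dm_j$, so $c_jm_{j'}=c_{j'}m_j$ for all $j,j'$. Hence $m_j$ divides $\gcd_{j'}(c_jm_{j'})=g\,c_j$. ∎

## 6. Remarks

**The exact statements in [1].** Theorems B and C of [1] are meant subject to (S) and (T), as the abstract of [1] says. They follow from Corollary 3 as follows.

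- Theorem B is the case $m_j=1$ for all $j$. Its printed statement mentions only (S). Condition (T) is assumed in its proof, and is necessary by Theorem 1.
- Theorem C(i) assumes that $\mathcal B$ is simple and that $E$ preserves the Markov trace. Here $A$ is a single column $(a_i)$ proportional to $n$, so (S) holds automatically with $d=\sum_ia_i^2$. The range of $AA^{\mathsf T}$ is spanned by $n$, so the only Markov trace is $T_{\mathcal A}/\dim\mathcal A$. Thus (T) holds too.
- Theorem C(ii) assumes that $\mathcal A$ is simple and that $E$ preserves its trace, which is (T). Its printed statement omits (S), but its proof uses (S), and the hypothesis cannot be dropped. For example, $\{\operatorname{diag}(\lambda,\mu,\mu)\}\subseteq M_3$ has no unitary orthonormal basis, because $2$ does not divide $9$.

**An inclusion not covered by those theorems.** Take
$$\mathbb C\oplus M_2\ \subseteq\ \mathbb C\oplus\mathbb C\oplus M_7\oplus M_8,\qquad A^{\mathsf T}=\begin{pmatrix}1&1&3&0\\0&0&2&4\end{pmatrix}.$$
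This inclusion is connected, and neither algebra is abelian or simple. We have $A^{\mathsf T}n=(23,46)^{\mathsf T}=23m$. Condition (D) holds because $2$ and $4$ are even. So (3) gives a basis of $23$ unitaries for the expectation satisfying (T).

**What is not claimed.** Bakshi and Bhat suggest that (S) and (T) may always be sufficient. This paper does not settle that question. Condition (D) is not necessary: it fails for $\mathbb C[S_3]\subseteq\mathbb C[S_4]$, where coset representatives form a unitary orthonormal basis.
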